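\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\bG}{\mathbf G}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\tW}{\tilde W}
\newcommand{\brI}{\breve{\mathcal I}}
\newcommand{\brK}{\breve{\mathcal K}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fP}{\mathfrak P_J^\sigma}
\newcommand{\s}{\sigma}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\gap}{\text{\rm Ess-gap}}
\newcommand{\leng}{\mathrm{length}}
\DeclareMathOperator{\Adm}{Adm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zero-dimensional affine Deligne--Lusztig varieties]
{An elementary classification of zero-dimensional affine Deligne--Lusztig varieties}
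\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Affine Deligne--Lusztig varieties, admissible sets}
\subjclass[2010]{11G25, 20G25}

\begin{abstract}
He, Nie and Yu determined when the affine Deligne--Lusztig variety $X(\mu,b)_K$ has dimension zero. We give an elementary proof of their theorem, for all reductive groups and all parahoric levels. The main step is a maximum principle for the Bruhat order, combined with a geometric series in a unipotent group. The argument is the same in equal and in mixed characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation}
Let $\bG$ be a connected reductive group over a non-archimedean local field. To a conjugacy class $\{\mu\}$ of cocharacters, an element $b$ and a parahoric level $K$, Rapoport \cite{Ra} attached the variety
$$X(\mu,b)_K=\{g\brK\mid g^{-1}b\s(g)\in\brK\Adm(\{\mu\})\brK\}.$$
It models the reduced locus of a Rapoport--Zink space. For the Lubin--Tate space this locus is discrete, and Rapoport asked for all the cases in which $X(\mu,b)_K$ is discrete.

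For split groups at hyperspecial level, Viehmann \cite[\S4]{Vi} treated the question with one-parameter families and the dimension formula. For basic $b$ at any level, G\"ortz, He and Rapoport \cite{GHR} settled it by exhibiting curves. The complete answer is due to He, Nie and Yu \cite{HNY}.

Their proof does not construct curves. It bounds the dimension from below by the purity of the Newton stratification in equal characteristic, and transfers the bound to mixed characteristic through class polynomials. It also uses the length and defect formulas on $B(\bG)$, the maximal Hodge--Newton indecomposable class, and two main theorems of \cite{GHN}: the Hodge--Newton decomposition of $X(\mu,b)_K$ and the classification of fully Hodge--Newton decomposable pairs. We show that these tools can be replaced by short arguments in one apartment.

\subsection{Main result}
We prove the following; Theorem \ref{thm:main} is the precise statement.

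\begin{theorem}
For $[b]\in B(\bG,\{\mu\})$, any one of the conditions below implies the others.
\begin{enumerate}
\item $\dim X(\mu,b)_K=0$.
\item The smallest Levi subgroup for which $(\mu,[b])$ is Hodge--Newton decomposable carries a datum of extended Lubin--Tate type.
\item The class $[b_{\mu,\max}]$ is $\mu$-ordinary, and $\gap([b],[b_{\mu,\max}])=0$.
\item Every admissible element lying above a $\s$-straight representative of $[b]$ is $\s$-straight.
\end{enumerate}
\end{theorem}

The equivalence of (1), (2) and (3) is the main theorem of \cite{HNY}. Condition (4) is an intermediate step. The proof has three ingredients:
\begin{itemize}
\item a maximum principle for lower Bruhat intervals;
\item explicit infinite bounded families of points of $X(\mu,b)_K$;
\item the convexity property of the admissible set.
\end{itemize}

The main difficulty is (1) $\Rightarrow$ (2) for non-basic $b$. Represent $[b]$ by a straight admissible element $w$ with Newton vector $v$, and let $e$ be the point of the apartment that defines $\brK$. If a reflection moves $we$ to an admissible point further in the direction $v$, then a geometric series produces infinitely many points in a bounded part of $X(\mu,b)_K$. So in dimension zero, $we$ is a local maximum of the function $(\,\cdot\,,v)$. By the maximum principle it is a global maximum. This gives $(\mu^\diamond-\nu_b,\nu_b)=0$, which says that $b$ is basic in the Levi subgroup of (2). Two more families then force the Lubin--Tate type. The implications (3) $\Rightarrow$ (2) $\Rightarrow$ (4) $\Rightarrow$ (1), (3) are short computations.

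Apart from the basic theory of root systems and buildings, we quote only the general facts on straight elements and admissible sets listed in \S\ref{sec:quoted}.

Several ideas come from earlier work. Solving $g^{-1}\theta(g)=u$ in a unipotent radical is a standard device; see \cite{GHKR}. The two families in \S\ref{sec:basic} are modelled on the curves of \cite{GHR}. Lemma \ref{lem:max} is an affine variant of the Coxeter matroid property of Bruhat intervals \cite{CDM}. Proposition \ref{prop:HN} is a weak combinatorial form of the decomposition in \cite{GHN}; compare the faces of the admissible set studied in \cite{Yu}. The essential gap, and its interpretation by lattice points, are due to \cite{HNY}.

\section{Preliminary}

\subsection{The group and its apartment}
Let $F$ be a non-archimedean local field, $\breve F$ its completed maximal unramified extension, and $\s$ the Frobenius. Let $\bG$ be a connected reductive $F$-group. Choose a maximal $\breve F$-split torus defined over $F$, with centralizer $T$, and a $\s$-stable alcove $\fa$ in its reduced apartment. Let $\brI$ be the Iwahori subgroup of $\fa$. Taking a special vertex of $\fa$ as origin makes the apartment a vector space $V$. We use the same letter for a coweight and for its image in $V$.

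The Iwahori--Weyl group is $\tW=X_*(T)_{\Gamma_0}\rtimes W$, where $\Gamma_0$ is the inertia group and $t^\lambda$ acts on $V$ as translation by $\lambda$. It contains the affine Weyl group $W_a$. The walls are the hyperplanes $\pair{\cdot}{\alpha}=k$, with $k\in\BZ$ and $\alpha$ in a reduced root system $\Sigma$. Let $V_+$ be the closed chamber containing $\fa$. Let $\alpha_i,\omega_i,\omega_i^\vee$ $(i\in\BS)$ be the simple roots, fundamental weights and fundamental coweights, and put $\rho=\sum_i\omega_i$ and $I(v)=\{i\in\BS\mid\pair{v}{\alpha_i}=0\}$.

The action of $\s$ on $V$ is affine, and $\s(0)$ is a coweight of $\Sigma$. Its linear part lies in $W\s_0$, where $\s_0$ preserves $V_+$. Fix an inner product $(\,,)$ on $V$ invariant under $W$ and $\s_0$. The letter $o$ always denotes a $\s_0$-orbit in $\BS$, and we put
$$\omega_o=\sum_{i\in o}\omega_i,\qquad \xi_o=\pair{\s(0)}{\omega_o}.$$

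We say that $x\in\tW$ \emph{crosses} a wall if the wall separates $\fa$ from $x\fa$. It does so \emph{in the direction} $v$ if moreover $v$ points strictly towards the side of $x\fa$. For a reflection $r$, we have $rx<x$ if and only if $x$ crosses the wall of $r$.

For a Levi subgroup $M\supseteq T$, the walls of $M$ are those whose reflections lie in $\tW_M$. They cut out an alcove $\fa_M\supseteq\fa$, with Iwahori subgroup $\brI\cap M(\breve F)$ and Bruhat order $\le_M$. By the criterion above, $x\le_My$ implies $x\le y$.

\subsection{The acceptable classes}\label{sec:acc}
Let $\mu$ be the dominant coweight attached to $\{\mu\}$, and $\mu^\diamond$ its $\s_0$-average. We abbreviate
$$\Adm=\Adm(\{\mu\})=\{x\in\tW\mid x\le t^{\mu'}\text{ for some }\mu'\in W\mu\}.$$
The set $B(\bG,\{\mu\})$ consists of the $\s$-conjugacy classes $[b]$ with the same Kottwitz invariant as $\mu$ and with Newton point $\nu_b\le\mu^\diamond$. It is ordered by dominance of Newton points and has a largest element $[b_{\mu,\max}]$ \cite{HN}. A class in it is \emph{$\mu$-ordinary} if its Newton point is $\mu^\diamond$.

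From now on we fix $[b]\in B(\bG,\{\mu\})$ and put
$$\nu=\nu_b,\qquad J=I(\nu)\cup\{i\in\BS\mid\pair{\mu^\diamond-\nu}{\omega_i}\ne0\}.$$
This is the smallest $\s_0$-stable set for which $(\mu,[b])$ is Hodge--Newton decomposable with respect to the standard Levi subgroup $M_J$. Let $\fP$ be the set of $\s$-stable conjugates $P={}^zP_J$ $(z\in W)$ of the standard parabolic subgroup $P_J$. For such $P$, put $M={}^zM_J$, $\{\mu_P\}=W_Mz\mu$ and
$$\Adm^M=\{x\in\tW_M\mid x\le_Mt^{\mu'}\text{ for some }\mu'\in\{\mu_P\}\}\subseteq\Adm.$$

We also fix a $\s$-stable set $K$ of simple affine reflections with $W_K$ finite, and its parahoric subgroup $\brK$. Let $e$ be the barycenter of the corresponding facet of $\fa$. Then $\s e=e$, and the stabilizer of $e$ in $W_a$ is $W_K$. For $x\in\tW$, let $X_x(b)=\{g\brI\mid g^{-1}b\s(g)\in\brI x\brI\}$.

Affine flag varieties are unions of Schubert varieties, which are (perfectly) of finite type. So $X(\mu,b)_K$, or $X_x(b)$, \emph{has positive dimension if and only if it has infinitely many points in some bounded set}. We need nothing else about its scheme structure.

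\subsection{Straight elements}\label{sec:quoted}
For $x\in\tW$, some power $(x\s)^n$ acts on $V$ as a translation $nv_x$. The dominant conjugate $\nu_x$ of $v_x$ is the Newton point of the class $[x]$ of a lift $\dot x$. Write $v_x=z\nu_x$ with $z\in W$. The linear part of $z^{-1}x\s z$ fixes $\nu_x$, so it lies in $W_{I(\nu_x)}\s_0$. Hence, if $\eta\in V$ is fixed by $W_{I(\nu_x)}$ and by $\s_0$, then
\begin{equation}\label{eq:newton}
(x\s(q)-q,\,z\eta)=(\nu_x,\eta)\qquad\text{for all }q\in V.
\end{equation}

We call $x$ \emph{straight} (that is, $\s$-straight) if $\ell(x)=\pair{\nu_x}{2\rho}$. Equivalently, $\ell((x\s)^k)=k\ell(x)$ for all $k\ge0$. In other words, the sequence of alcoves $(x\s)^k\fa$ crosses no wall twice. In that case, a wall crossed by $x$ separates $\fa$ from $\fa+nv_x$. Thus
\begin{equation}\label{eq:straight}
\text{a straight element $x$ crosses walls only in the direction $v_x$.}
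\end{equation}

We quote two theorems. The first is used in the same generality as in \cite{GHN,GHR,HNY}.

\begin{theorem}[He]\label{thm:He}\leavevmode
\begin{enumerate}
\item[(a)] The set $X(\mu,b')_K$ is non-empty exactly when $[b']\in B(\bG,\{\mu\})$, and it is the image of $\bigcup_{x\in\Adm}X_x(b')$ \cite[Theorem 1.1]{He16}.
\item[(b)] If $X_x(b)\neq\emptyset$, there is a straight $w\le x$ with $[w]=[b]$ \cite[Theorem 2.1 and its proof]{He16}.
\item[(c)] If $w\le w'$ are both straight, then $[w]\le[w']$ \cite[Theorem 3.1]{He16}.
\item[(d)] If $x$ is straight, then $X_x(b)$ is empty or zero-dimensional \cite[Theorems 3.5 and 4.8]{He14}.
\end{enumerate}
\end{theorem}

In particular, $[b]=[w]$ for some straight $w\in\Adm$. The second theorem concerns the Bruhat order alone and involves neither $\s$ nor $b$.

\begin{theorem}[Kottwitz--Rapoport, Haines--He]\label{thm:adm}
Let $x\in\Adm$.
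\begin{enumerate}
\item[(a)] For $q\in\fa$, the vector $xq-q$ lies in the convex hull of $W\mu$ \cite{KR}.
\item[(b)] Let $z\in W$ and $v\in zV_+$. If $x$ crosses walls only in the direction $v$, then $x\le t^{z\mu}$ \cite[Corollary 4.4]{HH}.
\end{enumerate}
\end{theorem}

\section{A lower bound for the essential gap}

For $[b_1]\le[b_2]$, let $\leng([b_1],[b_2])$ be the greatest length of a chain from $[b_1]$ to $[b_2]$. Following \cite{HNY}, put
$$\gap([b_1],[b_2])=\pair{\nu_{b_2}-\nu_{b_1}}{2\rho}-\leng([b_1],[b_2]).$$
For $[b']\in B(\bG,\{\mu\})$, put $m_o(b')=\pair{\lambda-\nu_{b'}}{\omega_o}$, where $\lambda=\mu+\s(0)$. Part (1) of the next lemma goes back to \cite{Ch,HN}.

\begin{lemma}\label{lem:gap}\leavevmode
\begin{enumerate}
\item If $o\not\subseteq I(\nu_{b'})$, then $m_o(b')\in\BZ$.
\item For $[b_1]\le[b_2]$ in $B(\bG,\{\mu\})$, we have
$$\gap([b_1],[b_2])\ge\sum_o\bigl(\lfloor m_o(b_1)\rfloor-\lfloor m_o(b_2)\rfloor\bigr),$$
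and every term of the sum is non-negative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $[b']=[x]$ with $x\in\Adm$. By \eqref{eq:newton} at $q=0$, we have $\pair{\nu_{b'}}{\omega_o}=\pair{z^{-1}x\s(0)}{\omega_o}$. Moreover $z^{-1}x\s(0)\equiv\lambda$ modulo the coroot lattice.

(2) Let $I=I(\nu_{b'})$ and let $w_I$ be the longest element of $W_I$. Then $-w_I$ induces an involution $o\mapsto o^*$ on the orbits in $I$. The weight $\omega_{o^*}+w_I\omega_o$ is fixed by $W_I$ and $\s_0$, so by (1) its pairing with $\lambda-\nu_{b'}$ is an integer. As $w_I$ fixes $\nu_{b'}$ and $w_I\lambda\equiv\lambda$ modulo the coroot lattice, this says that $m_o(b')+m_{o^*}(b')\in\BZ$. The function $2m-\lfloor m\rfloor-\lceil m\rceil$ is odd and has period $1$. Therefore
\begin{equation}\label{eq:sym}
2\sum_om_o(b')=\sum_o\lfloor m_o(b')\rfloor+\sum_o\lceil m_o(b')\rceil.
\end{equation}

If $[b']<[b'']$, then $(\nu_{b''}-\nu_{b'},\nu_{b''})\ge|\nu_{b''}-\nu_{b'}|^2>0$. So some $o\not\subseteq I(\nu_{b''})$ has $m_o(b')>m_o(b'')$, and $m_o(b'')\in\BZ$. Thus along an increasing chain every $m_o$ weakly decreases, and $\sum_o\lceil m_o\rceil$ strictly decreases. Hence
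$$\leng([b_1],[b_2])\le\sum_o\bigl(\lceil m_o(b_1)\rceil-\lceil m_o(b_2)\rceil\bigr).$$
Now apply \eqref{eq:sym} to $\pair{\nu_{b_2}-\nu_{b_1}}{2\rho}=2\sum_o(m_o(b_1)-m_o(b_2))$.
\end{proof}

\section{Affine Deligne--Lusztig varieties}

\subsection{The maximum principle}
For $y\in\tW$, put $A_y=\{xe\mid x\le y\}\subseteq V$.

\begin{lemma}\label{lem:max}
Let $f$ be an affine function on $V$ and let $p\in A_y$. Suppose that $f(rp)\le f(p)$ for every reflection $r\in W_a$ with $rp\in A_y$. Then $f\le f(p)$ on $A_y$.
\end{lemma}

\begin{proof}
We use induction on $\ell(y)$, the case $\ell(y)=0$ being trivial. Choose a simple reflection $s$ with $sy<y$. Let $D$ be the closed half-space containing $\fa$ and bounded by the wall of $s$. By the lifting property of the Bruhat order, $A_y$ is $s$-stable and $A_y\cap D\subseteq A_{sy}\subseteq A_y$.

The statement is unchanged if $(p,f)$ is replaced by $(sp,f\circ s)$. So we may assume that $f\circ s\le f$ on $D$. We may also assume that $p\in D$: if $f\circ s=f$, the same replacement achieves this, and otherwise it follows from $f(sp)\le f(p)$. By induction, $f\le f(p)$ on $A_{sy}$. So $f\le f(p)$ on $A_y\cap D$, and hence on $A_y$.
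\end{proof}

\subsection{Points from root subgroups}\label{sec:root}
We recall some facts from \cite[1.4, 1.6, 3.1.1]{Ti}. Let $U_\beta\subseteq\bG(\breve F)$ be the root group of a relative root $\beta$, with $U_{2\beta}=1$ if $2\beta$ is not a root. For an affine function $a$ with gradient $\beta$, let $U_a\subseteq U_\beta$ be the subgroup fixing the half-space $a\ge0$, and let $U_{a+}=\bigcup_{\epsilon>0}U_{a+\epsilon}$.

Each half-space bounded by the wall of a reflection $r$ is defined by an affine root $a$. For such $a$, the quotient $U_aU_{2\beta}/U_{a+}U_{2\beta}$ is a non-zero vector space over the residue field of $\breve F$, so it is infinite. Every $u\in U_a\smallsetminus U_{a+}$ lies in $U_{-a}\dot rU_{-a}$ for some lift $\dot r$. Finally, if an element of the unipotent radical of a Borel subgroup containing $T$ fixes a point of $V$, then so do its root components.

Given $w\in\tW$, we write $\theta$ both for the map $w\s$ of $V$ and for the automorphism $g\mapsto\dot w\s(g)\dot w^{-1}$. If $[w]=[b]$, we take $b=\dot w$, so that $g^{-1}b\s(g)=g^{-1}\theta(g)\dot w$.

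\begin{lemma}\label{lem:curve}
Let $w\in\Adm$ with $[w]=[b]$, and put $v=v_w$ and $p=we$. Suppose that a reflection $r$ satisfies $rp\in\Adm\cdot e$ and $(rp,v)>(p,v)$. Then $\dim X(\mu,b)_K>0$.
\end{lemma}

\begin{proof}
Let $a$ be an affine root for the wall of $r$ with $a(p)<0$, and let $\beta$ be its gradient. Then $c=\pair{v}{\beta}>0$. Let $u\in U_a\smallsetminus U_{a+}$. If $a$ is positive on $\fa$ or on $w\fa$, then $u\dot w\in\brI w\brI$. Otherwise $u\dot w\in U_{-a}\dot rU_{-a}\dot w\subseteq\brI rw\brI$. Since $rw\in\Adm\cdot W_K$, in both cases $u\dot w\in\brK\Adm\brK$.

Put $g_u=\theta^{-n}(u)\cdots\theta^{-2}(u)\theta^{-1}(u)$. Then
$$g_u^{-1}\theta(g_u)=\bigl(g_u^{-1}\,\theta^{-n}(u)^{-1}g_u\bigr)\,u.$$
We have $\theta^{-k}(U_a)=U_{a\circ\theta^k}$, and
\begin{equation}\label{eq:growth}
a(\theta^k(tv))=(k+t)c+O(1)
\end{equation}
uniformly in $k\ge0$ and $t\in\mathbb R$. So for large $t$ all these groups fix the point $tv$, and $g_u$ lies in a parahoric subgroup independent of $u$ and $n$. By \eqref{eq:growth} we also have $\theta^{-n}(u)\to1$. We may therefore choose $n$ so that the bracket lies in $\brI$. Then the cosets $g_u\brK$ form a bounded subset of $X(\mu,b)_K$.

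It remains to see that this subset is infinite. Let $U$ be the $\theta$-stable group generated by the $U_\gamma$ with $\pair{v}{\gamma}\ge c$. Commutators in $U$ involve only roots with $\pair{v}{\gamma}\ge2c$. So the $\beta$-component defines a homomorphism from $U$ to the abelian group $U_\beta/U_{2\beta}$. Let $U'$ be the preimage of $U_{a+}U_{2\beta}/U_{2\beta}$, a normal subgroup of $U$.

Since $a(p)<0$, the stabilizer of $p$ in $U$ lies in $U'$. So does $\theta^{-k}(u)$ for $k\ge1$: either the gradient of $a\circ\theta^k$ is another root taking the value $c$ on $v$, or $a\circ\theta^k=a+kc$ by \eqref{eq:growth}. Hence $\theta(g_u)\in uU'$. If $g_u\brK=g_{u'}\brK$, then $\theta(g_u)^{-1}\theta(g_{u'})$ fixes $\theta e=p$. So $u$ and $u'$ have the same image in the infinite group $U_aU_{2\beta}/U_{a+}U_{2\beta}$.
\end{proof}

\begin{proposition}\label{prop:basic}
If $\dim X(\mu,b)_K=0$, then $J=I(\nu)$.
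\end{proposition}

\begin{proof}
Choose a straight $w\in\Adm$ with $[w]=[b]$, and write $v=v_w=z\nu$. By \eqref{eq:straight} and Theorem \ref{thm:adm}(b), $w\le t^{z\mu}$. By Lemma \ref{lem:curve}, the hypothesis of Lemma \ref{lem:max} holds for $y=t^{z\mu}$, $p=we$ and $f=(\,\cdot\,,v)$. Together with \eqref{eq:newton}, this gives
$$(\mu^\diamond,\nu)=(t^{z\mu}e-e,v)\le(we-e,v)=(\nu,\nu).$$
Now $\mu^\diamond-\nu$ is a non-negative combination of simple coroots and $\nu$ is dominant. So only coroots indexed by $I(\nu)$ occur in it.
\end{proof}

\subsection{Passage to the Levi subgroup}
Put $\eta=\sum_{i\notin J}\omega_i^\vee$.

\begin{proposition}\label{prop:HN}
Let $w\in\Adm$ with $[w]=[b]$. Write $v_w=z\nu$, and put $P={}^zP_J$ and $M={}^zM_J$. Then $P\in\fP$. Every $x\in\Adm$ with $x\ge w$ lies in $\Adm^M$, and crosses the walls not belonging to $M$ only in the direction $z\eta$.
\end{proposition}

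\begin{proof}
Let $f=(\,\cdot\,,z\eta)$. The maximum of $f$ on $W\mu$ is $c=(\mu,\eta)$, and it is attained exactly on $W_Mz\mu$. For $x\in\Adm$, apply Theorem \ref{thm:adm}(a) to $x$ and to $x^{-1}\in\Adm(\{-\mu\})$. We get
\begin{equation}\label{eq:perm}
f(xq)\le f(q)+c,\qquad f(x^{-1}q)\ge f(q)-c\qquad(q\in\fa).
\end{equation}
Call $x$ \emph{extremal} if $f\circ x=f+c$.

By the definition of $J$, we have $(\nu,\eta)=(\mu^\diamond,\eta)=c$. So $f\circ w\s=f+c$ by \eqref{eq:newton}. As $\s$ fixes the barycenter of $\fa$, the affine function $f\circ w-f$ takes the value $c$ there. By \eqref{eq:perm} this is a maximum on the open set $\fa$, so the function is constant. Thus $w$ is extremal and $f\circ\s=f$. In particular, $P$ is $\s$-stable.

Let $x\in\Adm$ be extremal, and let $r$ be a reflection with $rx\in\Adm$. For $rx$, the inequalities \eqref{eq:perm} read $f(rxq)\le f(xq)$ and $f(rq)\ge f(q)$. If $r\notin\tW_M$, they say that $x$ crosses the wall of $r$ in the direction $z\eta$; in particular $rx<x$. Therefore $rx>x$ forces $r\in\tW_M$, and then $rx$ is again extremal.

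Now let $x\in\Adm$ with $x\ge w$. Take a saturated chain from $w$ through $x$ to some $t^{\mu'}$ with $\mu'\in W\mu$. By the previous paragraph it consists of extremal elements and is a chain for $\le_M$. So $\mu'\in W_Mz\mu$ and $x\in\Adm^M$. The last assertion follows from the same paragraph, because $rx\in\Adm$ whenever $x$ crosses the wall of $r$.
\end{proof}

\section{Classification in dimension zero}

\subsection{Extended Lubin--Tate type}
Let $P\in\fP$. The reduced apartment of $M$ is a product of spaces $V_C$, indexed by the connected components $C$ of the affine Dynkin diagram of $M$. We write $\mu'_C$ for the image of $\mu'$ in $V_C$, and call $C$ \emph{active} if $\mu'_C\ne0$ for $\mu'\in\{\mu_P\}$. Elements of $\Adm^M$ act trivially on $V_C$ when $C$ is not active.

The Tits datum of $(M,\{\mu_P\})$ is \emph{of extended Lubin--Tate type} if every active $C$ has the following properties, where $d$ is the size of its $\s$-orbit:
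\begin{itemize}
\item no other component in the orbit is active, and $\s^d$ is trivial on $C$;
\item $C$ has type $\tilde A_{n-1}$, and $\mu'_C$ is conjugate to $\omega_1^\vee$ or $\omega_{n-1}^\vee$.
\end{itemize}
This spells out the definition in \cite{HNY}. The two coweights differ by a flip of the diagram. Arrows play no role: in this Coxeter type an arrow could occur only for $n=2$, and then the length-zero element of $\Adm^M$ exchanges the two nodes, which excludes it.

Let $\omega_i^J$ $(i\in J)$ be the fundamental weights of $M_J$, and put $\omega_o^J=\sum_{i\in o}\omega_i^J$.

\begin{lemma}\label{lem:LT}
The datum of $(M,\{\mu_P\})$ is of extended Lubin--Tate type if and only if every $o\subseteq J$ satisfies:
\begin{enumerate}
\item[(a)] if $o\not\subseteq I(\mu^\diamond)$, then $\xi_o\in\BZ$;
\item[(b)] if $\xi_o\in\BZ$, then $\pair{\mu}{\omega_o^J}<1$.
\end{enumerate}
In particular, the condition does not depend on $P\in\fP$.
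\end{lemma}

\begin{proof}
Conjugating by $z$, we replace $(M,\s,z\mu)$ by $(M_J,\s_J,\mu)$, where $\s_J=z^{-1}\s z$ has linear part in $W_J\s_0$. As $\s_J$ has a fixed point, every linear form invariant under $W_J$ and $\s_0$ vanishes on $\s_J(0)$. This applies to $\omega_o-\omega_o^J$, so $\pair{\s_J(0)}{\omega_o^J}\equiv\xi_o\pmod\BZ$.

Let $C$ be a component of $J$ whose orbit has size $d$. The map $\s_J^d$ preserves an alcove of $V_C$, so it is trivial on $V_C$ exactly when it lies in the affine Weyl group of $C$. By the congruence above, this means:
\begin{equation}\label{eq:split}
\text{$\s_0^d$ is trivial on $C$, and $\xi_o\in\BZ$ for all $o$ meeting $C$.}
\end{equation}
In type $A$, the weight of an end node generates the weight lattice modulo the root lattice. So there it suffices to test $\xi_o$ at one end node.

Suppose the datum is of extended Lubin--Tate type. If $o$ meets no active component, then (a) and (b) are clear. Otherwise $\xi_o\in\BZ$ by \eqref{eq:split}, and $\pair{\mu}{\omega_o^J}\le(n-1)/n$.

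Conversely, assume (a) and (b), and let $C$ be active. Choose $i\in C$ with $\pair{\mu}{\alpha_i}\ge1$, and let $o$ be its orbit. Then $\xi_o\in\BZ$ and $\pair{\mu}{\omega_o^J}<1$. So the coefficient of $\alpha_i$ in $\omega_o^J$ is less than $1$. A diagonal entry of an inverse Cartan matrix is less than $1$ only at an end node of type $A$ \cite[Planches I--IX]{Bo}. Hence $C$ has type $A_{n-1}$, with ends $i$ and $i'$, and
$$\omega_i^J+\omega_{i'}^J=\sum_{j\in C}\alpha_j.$$
It follows that $\s_0^d$ is trivial on $C$, since otherwise the coefficient above would be $1$. So \eqref{eq:split} holds, and (b) applies also to the orbit $o'$ of $i'$. The sum of the integers $\pair{\mu}{\alpha_j}\ge0$, over all nodes $j$ in the orbit of $C$, is then $\pair{\mu}{\omega_o^J+\omega_{o'}^J}<2$. Thus $\mu$ restricts to $\omega_i^\vee$ on this orbit.
\end{proof}

\begin{lemma}\label{lem:allstraight}
In the situation of Proposition \ref{prop:HN}, suppose that the datum of $(M,\{\mu_P\})$ is of extended Lubin--Tate type. Then every $x\in\Adm$ with $x\ge w$ is straight.
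\end{lemma}

\begin{proof}
We show that the sequence $(x\s)^k\fa$ crosses no wall twice. The linear part of $x\s$ fixes $z\eta$. So by Proposition \ref{prop:HN}, walls not belonging to $M$ are crossed only in the direction $z\eta$, hence at most once.

On an orbit of components of $M$ with no active member, the sequence is constant. Let $C$ be active, and let $y\in\Adm(\{\omega_1^\vee\})$ be the action of $x$ on $V_C$. In each $V_{\s^jC}$ the sequence is, up to repetitions, the image under $\s^j$ of the sequence defined by the powers of $y$. So it suffices to show that $y$ is straight for the split group of type $A_{n-1}$.

After conjugation by an element of length zero, $y\le t^{\omega_1^\vee}=\tau s_{n-1}\cdots s_1$, where $\ell(\tau)=0$. Deleting $h-1$ of these letters multiplies $t^{\omega_1^\vee}$ on the right by $h-1$ distinct transpositions $(1\,j)$. Their product is an $h$-cycle through $1$. So $\nu_y=(\frac1h,\dots,\frac1h,0,\dots,0)$, and $\pair{\nu_y}{2\rho}=n-h=\ell(y)$.
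\end{proof}

\subsection{Points in the Levi subgroup}\label{sec:basic}

\begin{proposition}\label{prop:LT}
If $\dim X(\mu,b)_K=0$, then the datum of $(M,\{\mu_P\})$ is of extended Lubin--Tate type for some $P\in\fP$.
\end{proposition}

\begin{proof}
Choose a straight $w\in\Adm$ with $[w]=[b]$, and let $P$ and $M$ be as in Proposition \ref{prop:HN}. By Proposition \ref{prop:basic}, the walls of $M$ are parallel to $v_w$. By \eqref{eq:straight}, $w$ crosses none of them. So $w$ is the length-zero element of $\Adm^M$, and $\theta=w\s$ permutes the simple affine reflections of $M$. All reduced words below are taken in $\tW_M$.

For $s\in C$, let $\mathbf v_s\in V_C$ be the vertex of the base alcove opposite to the wall of $s$. For $\mu'\in\{\mu_P\}$,
\begin{equation}\label{eq:vertex}
\text{if $s$ does not occur in $t^{\mu'}w^{-1}$, then $\mu'_C=\mathbf v_s-w^{-1}\mathbf v_s$,}
\end{equation}
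because $t^{\mu'}w^{-1}$ then fixes $\mathbf v_s$. If $C$ is active, then $\mu'_C$ takes at least two values. So $s$ occurs for some $\mu'$, that is, $sw\in\Adm^M$. The $\mu'_C$ can be chosen independently for different $C$. So also $ss'w\in\Adm^M$ when $s$ and $s'$ lie in different active components.

Fix an active $C$, and let $d$ be the size of its orbit. The walls of $C$ have no common point, so we can choose $s\in C$ with $se\ne e$.

\smallskip
\emph{Step 1: the $\theta$-orbit $O$ of $s$ contains $C$.}
Otherwise $O$ contains no component, and so defines a $\theta$-stable parahoric subgroup of $M(\breve F)$. Let $H$ be its reductive quotient, on which $\theta$ acts as a Frobenius. For $Q\subseteq O$, let $H_Q$ be the standard parabolic subgroup of type $Q$. Put
$$Y=\{h\in H\mid h^{-1}\theta(h)\in H_{\{s\}}\}.$$
Since $w,sw\in\Adm$, lifts of the elements of $Y$ give a bounded subset of $X(\mu,b)_K$. So $Y$ has finite image in $H/H_{O\cap W_K}$, and its connected component $Y^\circ$ through $1$ lies in $H_{O\cap W_K}$.

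Let $Q$ be the smallest subset with $Y^\circ\subseteq H_Q$. Then $s\notin Q$. The Lang map is \'etale, so $\dim Y^\circ=\dim H_{\{s\}}$, and hence $Q\ne\emptyset$. For $h\in Y^\circ$ we have $h\in\theta(h)H_{\{s\}}$, which gives $Q\subseteq\theta(Q)\cup\{s\}$. Thus $Q$ is a non-empty $\theta$-stable subset of $O\smallsetminus\{s\}$, a contradiction.

Hence $\theta^d$ is transitive on $C$. Therefore $C$ has type $\tilde A_{n-1}$, and $\theta^d$ acts on it as a rotation.

\smallskip
\emph{Step 2: let $k\ge1$ be minimal such that $s'=\theta^k(s)$ lies in an active component. Then $ss'w\notin\Adm^M$.}
Note that $k\le d$, and that $s'\neq s$ by Step 1. Let $a$ be an affine root for the wall of $s$ that is negative on $\fa_M$. For $u\in U_a$, put $g_u=u\,\theta(u)\cdots\theta^{k-1}(u)$. The factors lie in different simple factors of $M$ and so commute. Hence $u\mapsto g_u$ is a homomorphism with bounded image, and
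$$g_u^{-1}b\s(g_u)=u^{-1}\theta^k(u)\dot w\in\bigcup_{x\le_Mss'w}\brI x\brI.$$
If $u\notin U_{a+}$, then $g_u\in\brI s\theta(s)\cdots\theta^{k-1}(s)\brI$. This product of reflections moves $e$, so $g_u\notin\brK$. There are thus infinitely many cosets $g_u\brK$. They would all lie in $X(\mu,b)_K$ if $ss'w$ were in $\Adm^M$.

\smallskip
\emph{Step 3: conclusion.}
By Step 2 and the remarks after \eqref{eq:vertex}, $s'\in C$. So $k=d$, and $C$ is the only active component in its orbit. Hence $\theta^d=w\s^d$ on $C$. Since $w$ and $\theta^d$ are rotations of $C$, so is $\s^d$.

Let $\alpha\in\Sigma$ be the gradient of the affine function on $V_C$ that is $1$ at $\mathbf v_s$ and $0$ at the other vertices. As $C$ is active, there is $\mu'\in\{\mu_P\}$ with $\pair{\mu'}{\alpha}<0$. For any such $\mu'$, the element $t^{\mu'}w^{-1}$ has a reduced word beginning with $s$. By Step 2, $s'$ does not occur in it. So \eqref{eq:vertex} gives
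$$\mu'_C=\mathbf v_{s'}-\mathbf v_{\s^d(s)}.$$
Pairing with $\alpha$ shows that $\s^d(s)=s$ and $\pair{\mu'}{\alpha}=-1$. Thus the rotation $\s^d$ is trivial.

The formula also shows that $\mu'_C$ is the only element of its Weyl orbit on which $\alpha$ is negative. Choose coordinates with $\alpha=\epsilon_1-\epsilon_2$ and $\mu'_C=(0,1,c_3,\dots,c_n)$. Uniqueness forces $c_3=\dots=c_n\in\{0,1\}$. So $\mu'_C$ is conjugate to $\omega_1^\vee$ or $\omega_{n-1}^\vee$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $[b]\in B(\bG,\{\mu\})$, and let $J$ and $K$ be as in \S\ref{sec:acc}. Then these four statements are equivalent.
\begin{enumerate}
\item $\dim X(\mu,b)_K=0$.
\item The Tits datum of $(M,\{\mu_P\})$ is of extended Lubin--Tate type for one, equivalently every, $P\in\fP$.
\item The class $[b_{\mu,\max}]$ is $\mu$-ordinary, and $\gap([b],[b_{\mu,\max}])=0$.
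\item If $w$ is straight with $[w]=[b]$, then every $x\in\Adm$ with $x\ge w$ is straight.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\fP$ is non-empty by Proposition \ref{prop:HN}, and the two forms of (2) agree by Lemma \ref{lem:LT}. Proposition \ref{prop:LT} is (1) $\Rightarrow$ (2), and Lemma \ref{lem:allstraight} is (2) $\Rightarrow$ (4).

(4) $\Rightarrow$ (1). If $x\in\Adm$ and $X_x(b)\ne\emptyset$, then $x$ is straight by (4) and Theorem \ref{thm:He}(b). So $\dim X_x(b)=0$ by Theorem \ref{thm:He}(d). By Theorem \ref{thm:He}(a), $X(\mu,b)_K$ is non-empty and has finitely many points in each bounded set.

(4) $\Rightarrow$ (3). Take a straight $w\in\Adm$ with $[w]=[b]$, and a saturated chain $w=x_0<\dots<x_m=t^{\mu'}$ in $\Adm$. Every $x_i$ is straight, so $\pair{\nu_{x_i}}{2\rho}=\ell(w)+i$. By Theorem \ref{thm:He}(a) and (c), $[x_0]<\dots<[x_m]$ is a chain in $B(\bG,\{\mu\})$. Since $\pair{\nu_{x_m}}{2\rho}=\ell(t^{\mu'})=\pair{\mu^\diamond}{2\rho}$, its last term is $\mu$-ordinary, and so equals $[b_{\mu,\max}]$. The chain has length $m=\pair{\mu^\diamond-\nu}{2\rho}$, so the essential gap is at most $0$. It is at least $0$ by Lemma \ref{lem:gap}(2).

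(3) $\Rightarrow$ (2). We check the two conditions of Lemma \ref{lem:LT}. We have $m_o(b_{\mu,\max})=\xi_o$, so Lemma \ref{lem:gap}(1) gives (a). Put $\delta_o=\pair{\mu^\diamond-\nu}{\omega_o}\ge0$. Then $m_o(b)=\xi_o+\delta_o$, and Lemma \ref{lem:gap}(2) gives
\begin{equation}\label{eq:floor}
\lfloor\xi_o+\delta_o\rfloor=\lfloor\xi_o\rfloor\qquad\text{for all }o.
\end{equation}
If $o\not\subseteq I(\nu)$, then $\xi_o+\delta_o\in\BZ$, and so $\delta_o=0$. Hence $J=I(\nu)$. For $o\subseteq J$ we then have $\delta_o=\pair{\mu^\diamond-\nu}{\omega_o^J}=\pair{\mu}{\omega_o^J}$, and \eqref{eq:floor} gives (b).
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The purity argument of \cite{HNY} also gives a numerical lower bound for $\dim X(\mu,b)_K$ when the dimension is positive. That bound is not part of the classification, and we do not recover it.
\item Like \cite{HNY}, we take the non-emptiness of $X(\mu,b)_K$ as known. Its proof in \cite{He16} uses closure relations between Newton strata, which were obtained from purity. In (1) $\Rightarrow$ (2), non-emptiness is part of the hypothesis, so that input is not needed there.
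\end{enumerate}
\end{remark}

\begin{thebibliography}{GHKR}

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[CDM]{CDM} F. Caselli, M. D'Adderio and M. Marietti, \emph{Weak generalized lifting property, Bruhat intervals and Coxeter matroids}, arXiv:1904.10208.

\bibitem[Ch]{Ch} C.-L. Chai, \emph{Newton polygons as lattice points}, Amer. J. Math. \textbf{122} (2000), 967--990.

\bibitem[GHKR]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 467--511.

\bibitem[GHN]{GHN} U. G\"ortz, X. He and S. Nie, \emph{Fully Hodge--Newton decomposable Shimura varieties}, Peking Math. J. \textbf{2} (2019), 99--154.

\bibitem[GHR]{GHR} U. G\"ortz, X. He and M. Rapoport, \emph{Extremal cases of Rapoport--Zink spaces}, J. Inst. Math. Jussieu \textbf{21} (2022), 1727--1782.

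\bibitem[HH]{HH} T. Haines and X. He, \emph{Vertexwise criteria for admissibility of alcoves}, Amer. J. Math. \textbf{139} (2017), 769--784; arXiv:1411.5450.

\bibitem[He14]{He14} X. He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. \textbf{179} (2014), 367--404.

\bibitem[He16]{He16} X. He, \emph{Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 1125--1141; arXiv:1408.5838.

\bibitem[HN]{HN} X. He and S. Nie, \emph{On the acceptable elements}, Int. Math. Res. Not. (2018), 907--931.

\bibitem[HNY]{HNY} X. He, S. Nie and Q. Yu, \emph{Zero-dimensional affine Deligne--Lusztig varieties}, arXiv:2402.15310.

\bibitem[KR]{KR} R. Kottwitz and M. Rapoport, \emph{Minuscule alcoves for $GL_n$ and $GSp_{2n}$}, Manuscripta Math. \textbf{102} (2000), 403--428.

\bibitem[Ra]{Ra} M. Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque \textbf{298} (2005), 271--318.

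\bibitem[Ti]{Ti} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[Vi]{Vi} E. Viehmann, \emph{Connected components of closed affine Deligne--Lusztig varieties}, Math. Ann. \textbf{340} (2008), 315--333.

\bibitem[Yu]{Yu} Q. Yu, \emph{On the face map of the admissible set with parahoric level}, arXiv:2605.15657.

\end{thebibliography}

\end{document}
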